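\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Exact moment conditions for spatial ARMA equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which i.i.d.\ noises admit a causal, or a linear, strictly stationary solution of a spatial ARMA equation on $\Z^d$. The dimension, the order and the zeros of the autoregressive polynomial are arbitrary. The tail condition is always $\E|Z_0|^p\log^q(e+|Z_0|)<\infty$, with rational numbers $0\le p<2$ and $q\ge0$ that depend only on the transfer function. This follows from a theorem on rational functions: if such a function is square integrable on the torus, the number of its Fourier coefficients exceeding $1/x$ has exact order $x^p\log^qx$. We have $p=0$ precisely when there is no pole on the torus, and $q$ is then identified algebraically. Every rational $p\in[0,2)$ occurs.
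\end{abstract}
\noindent{\bfseries Keywords:} causality, moment conditions, rational functions, spatial ARMA model, strict stationarity.

\section{Introduction}

Let $d\in\N$ and let $(Z_t)_{t\in\Z^d}$ be an i.i.d.\ complex random field that is not almost surely constant. We consider the spatial ARMA equation
\begin{equation}\label{arma}
Y_t-\sum_{n\in R}\phi_nY_{t-n}=Z_t+\sum_{n\in S}\theta_nZ_{t-n},\qquad t\in\Z^d,
\end{equation}
with finite sets $R,S\subset\Z^d\setminus\{0\}$ and complex coefficients. In terms of the backward shifts $B=(B_1,\dots,B_d)$ it reads $\Phi(B)Y_t=\Theta(B)Z_t$, where $\Phi(z)=1-\sum\phi_nz^n$ and $\Theta(z)=1+\sum\theta_nz^n$. We call $f=\Theta/\Phi$ the \emph{transfer function}. A solution is \emph{linear} if it is a moving average of the noise that converges absolutely almost surely. For $R,S\subset\N_0^d$, a strictly stationary solution is \emph{causal} if each $Y_t$ is measurable with respect to $\sigma(Z_{t-k}:k\in\N_0^d)$.

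For $d=1$ the existence problem was solved by Brockwell and Lindner \cite{BL}. There the noise needs either no moment or a logarithmic one. Drapatz \cite{Dr} studied linear and causal solutions for $d\ge2$. He showed that a causal solution requires $f$ to lie in the Hardy space $H^2$. He also showed that one exists if $\Phi$ has no zero on the closed polydisc and $\E\log_+^d|Z_0|<\infty$, or if $f\in H^2$ and the noise is centred with finite variance. He obtained the exact moment condition for
\[
\Phi=1-\phi_1z_1-\phi_2z_2-\phi_3z_1z_2,\qquad\Theta=1,
\]
with real coefficients, by means of asymptotics of Jacobi polynomials \cite[Theorem 4.4]{Dr}. As he points out, the general case calls for lower bounds on the coefficients of $f$. We are not aware of a published exact moment condition for general models with $d\ge2$.

Here we obtain it for all models. If $f\in L^2(\T^d)$, write $f=\sum_{k\in\Z^d}\psi_kz^k$ and
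\[
N(x)=\#\{k\in\Z^d:|\psi_k|>1/x\},\qquad x>0.
\]
We prove that there are rational numbers $0\le p<2$ and $q\ge0$ with
\begin{equation}\label{count}
N(x)\asymp x^p\log^qx\qquad(x\to\infty).
\end{equation}
We call $(p,q)$ the \emph{index} of $f$. The corresponding moment condition is
\begin{equation}\label{moment}
\E\,w(|Z_0|)<\infty,\qquad w(x)=x^p\log^q(e+x),
\end{equation}
where $x^0=1$. The main result, Theorem \ref{causal}, says that \emph{a causal solution exists if and only if $f\in H^2$, condition \eqref{moment} holds, and $\E Z_0=0$ in case $\Phi(\one)=0\ne\Theta(\one)$.} Here $\one=(1,\dots,1)$. A linear solution exists if and only if $f\in L^2(\T^d)$, $p<1$ and \eqref{moment} holds.

Asymptotics in a fixed direction, as in \cite{PW}, do not yield \eqref{count}, since all directions and all degenerate singularities have to be treated at once. We use two different arguments.

If $f$ has no pole on the torus, we multiply its coefficients by a polynomial that vanishes where they are large. This device is familiar from gap theorems, and Bou-Rabee \cite{BR} recently used it for difference equations on $\Z^d$. For lower bounds on sets of positive density in one variable, see \cite{BNZ}.

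If $f$ has poles on the torus, we compare its coefficients with a non-oscillating function from the class studied by Cluckers and Miller \cite{CM1,CM2}. The upper estimate in this comparison is a variant of the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}, who also record a converse on average along rays, with a logarithmic loss. We avoid any loss by using a kernel with many vanishing moments, together with arguments of Peetre and Plancherel--P\'olya type (see \cite{Tr}).

Sections 2 and 3 prove \eqref{count} in these two cases. Section 4 treats linear solutions and Section 5 causal ones. Section 6 contains the planar autoregressive model of arbitrary order and some examples.

Throughout, $\T^d$ is the unit torus in $\C^d$ and $\D^d$ is the open unit polydisc. The \emph{reduced denominator} of a rational function is its denominator as a quotient of coprime Laurent polynomials, and its zeros are the \emph{poles}. Positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Theorem numbers in \cite{Dr} refer to the arXiv version.

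\section{Transfer functions without poles on the torus}

Let $D_j=z_j\,\partial/\partial z_j$ and $D=(D_1,\dots,D_d)$. A rational function $f\neq0$ has a Laurent expansion on every torus $\{|z_j|=\rho_j\}$ free of poles. Such tori exist: choose the radii so that one term of the denominator dominates. For a polynomial $P$, the operator $P(D)$ multiplies the $k$th coefficient by $P(k)$. Hence
\[
I(f)=\{P\in\C[k_1,\dots,k_d]:P(D)f=0\}
\]
is the ideal of polynomials vanishing on the support of any such expansion.

\begin{definition}
The \emph{rank} $r(f)\in\{0,\dots,d\}$ is the dimension of the zero set of $I(f)$ in $\C^d$. Equivalently, it is the dimension of the Zariski closure of that support.
\end{definition}

For a Laurent polynomial $Q\ne0$, let $L(Q)\subset\R^d$ be the span of the differences of its exponents. Newton polytopes add under multiplication, so $L(Q_1Q_2)=L(Q_1)+L(Q_2)$. If $\dim L(Q)=s$, a monomial change of variables turns $Q$ into a monomial times a function of $z_1,\dots,z_s$. Such changes act linearly on $D$ and preserve the rank.

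We begin with a classical property of the logarithmic Gauss map.

\begin{lemma}\label{gauss}
Let $G$ be an irreducible Laurent polynomial in $s\ge1$ variables with $\dim L(G)=s$, and let $V$ be its zero set in $(\C^*)^s$. There is a nonempty open set $V_0\subset V$ at each point of which $D_sG\ne0$ and the functions $G$ and $D_jG/D_sG$, $j<s$, have linearly independent differentials.
\end{lemma}

\begin{proof}
Multiply $G$ by a monomial so that its lowest exponent in the last variable is zero. The exponents of $D_sG\neq0$ in that variable then fill a shorter range, so $G\nmid D_sG$. Near a point of $V$ with $D_sG\ne0$, use logarithmic coordinates $(u,u_s)$ and write $V$ as $u_s=\varphi(u)$. On $V$ we have $D_jG/D_sG=-\partial_j\varphi$. It remains to show, for $s\geq2$, that the Hessian of $\varphi$ is somewhere invertible.

If it is not, then on some open set $\nabla\varphi$ has constant rank less than $s-1$, and its image is a manifold $W$. The function $u\cdot\nabla\varphi-\varphi$ has differential $u\cdot d\nabla\varphi$, so locally it equals $F(\nabla\varphi)$ for a function $F$ on $W$. The fibre of $\nabla\varphi$ over $\omega\in W$ therefore satisfies $u\cdot\tau=dF_\omega(\tau)$ for all $\tau\in T_\omega W$. These equations define an affine space of the same positive dimension as the fibre. So the fibre is open in that space, and $\varphi$ is affine on it.

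Thus for every point $e^a$ of an open subset of $V$ there is $v\in\C^s\setminus\{0\}$ with $G(e^{a+tv})=0$ for small $t$. Since $L(G)=\R^s$, the product $n\cdot v$ takes at least two values on the exponents $n$ of $G$. By linear independence of exponentials, a nonempty proper subsum of $G$ vanishes at $e^a$. There are finitely many subsums, so one of them vanishes on $V$ and is divisible by $G$. Comparing Newton polytopes shows that it is a constant multiple of $G$, a contradiction.
\end{proof}

The lower bound for $N$ will come from the following quantitative form of linear independence.

\begin{definition}
Let $f$ be rational and holomorphic on $(\C^*)^d\cap\{Q\ne0\}$, where $Q\neq0$ is a Laurent polynomial. The pair $(f,Q)$ has property $(T_r)$ if there are a compact set $K\subset(\C^*)^d\cap\{Q\neq0\}$ and a constant $C$ such that for every $n\in\N$ there exist
\begin{itemize}
\item polynomials $P_1,\dots,P_J$, with $J\ge n^r/C$, of degree at most $Cn$ and with $|P_j(k)|\le C^n(1+|k|/n)^{Cn}$;
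\item complex measures $\mu_1,\dots,\mu_J$ on $K$ of total variation at most $C^n$,
\end{itemize}
for which the matrix $\big(\int P_j(D)f\,d\mu_i\big)_{i,j}$ is upper triangular with unit diagonal.
\end{definition}

The $P_j$ are then linearly independent modulo $I(f)$. Polynomials of degree at most $n$ span a space of dimension $O(n^{r(f)})$ modulo $I(f)$. Hence $J=O(n^d)$, and $(T_r)$ implies $r\le r(f)$. Every $f\ne0$ has $(T_0)$, with $P_1=1$ and a point mass. This covers the case of no variables.

\begin{lemma}\label{lift}
Write $z=(x,y)$ with $x\in(\C^*)^s$, and let $G(x)$ and $x^0\in V_0$ be as in Lemma \ref{gauss}. Let $h$ be rational and holomorphic on $\{Q'\ne0\}$, where $Q'(x^0,\cdot)\not\equiv0$. If $(h(x^0,\cdot),Q'(x^0,\cdot))$ has $(T_{r'})$, then $(G^{-m}h,GQ')$ has $(T_{s+r'})$ for every $m\ge1$.
\end{lemma}

\begin{proof}
Let $K',P_j',\mu_i'$ be the data for $h(x^0,\cdot)$. Let $c_l$ be the value of $D_lG/D_sG$ at $x^0$. Then $t_0=G$ and $t_l=D_lG/D_sG-c_l$, $1\le l<s$, are local coordinates at $x^0$. Put $t=(t_1,\dots,t_{s-1})$. For $0\le a\le n$ and $\beta\in\N_0^{s-1}$ with $|\beta|\le a$, define
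\[
H_{a,\beta}(k)=\frac1{a!}\,k_s^{a-|\beta|}\prod_{l<s}(k_l-c_lk_s)^{\beta_l}.
\]
There are at least $n^s/s!$ such polynomials. They are bounded by $C^n(1+|k|/n)^n$, because $n^a/a!\le e^n$. Since $(D_l-c_lD_s)G=t_lD_sG$, we have
\begin{equation}\label{pole}
H_{a,\beta}(D_x)P_j'(D_y)(G^{-m}h)=t_0^{-a-m}\Big[(-1)^a\binom{a+m-1}{a}(D_sG)^a\,t^\beta\,P'_j(D_y)h+O(t_0)\Big],
\end{equation}
and the bracket is holomorphic near $\{x^0\}\times K'$.

To the triple $(a,\beta,i)$ assign the functional that extracts the coefficient of $t_0^{-a-m}t^\beta$ and integrates it against $\mu_i'$. By Cauchy's formula this is a measure of variation at most $C^n$ on $K=\{|t_0|=\dots=|t_{s-1}|=\delta\}\times K'$, for a small fixed $\delta$.

Apply this functional to the function \eqref{pole} with indices $(a',\beta',j)$. The result is zero if $a'<a$. It is also zero if $a'=a$, $\beta'\ne\beta$ and $|\beta'|\ge|\beta|$. If $(a',\beta')=(a,\beta)$, it is the $(i,j)$ entry of the given matrix times a factor of modulus at least $C^{-n}$. Order the pairs $(a,\beta)$ by increasing $a$ and then by decreasing $|\beta|$, and order the triples with the same pair by their last index. The matrix is then upper triangular, and rescaling the measures makes its diagonal one.
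\end{proof}

\begin{lemma}\label{rank}
Let $Q\ne0$ be a Laurent polynomial.
\begin{enumerate}
\item[(a)] If $f\ne0$ is rational and holomorphic on $\{Q\ne0\}$, then $(f,Q)$ has $(T_{r(f)})$.
\item[(b)] $r(1/Q)=\dim L(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $d$ and may assume $r=r(f)\ge1$. Let $\mathfrak p$ be the prime ideal of an $r$-dimensional component of the zero set of $I(f)$. Choose $P_0\notin\mathfrak p$ that vanishes on the other components. Every nonzero function $g=P(D)P_0(D)f$ satisfies $I(g)=\mathfrak p$, so it is not a Laurent polynomial. It suffices to prove $(T_r)$ for one such $g$.

Choose $g$ whose reduced denominator has the fewest distinct irreducible factors, and let $G$ be one of them. Among the choices with the same factors, take one in which $G$ has the least multiplicity $m$. After a monomial change of variables, $G=G(x)$ is as in Lemma \ref{gauss}. Let $Q'$ be $Q$ with all factors $G$ removed. Then $h=G^mg$ is holomorphic on $\{Q'\ne0\}$ and does not vanish identically on $\{G=0\}$.

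Pick a point $x^1\in V_0$ and a torus in the variables $y$ on which $Q'(x^1,\cdot)$ has no zero. The Laurent coefficients of $h(x,\cdot)$ on this torus are holomorphic for $x$ in a connected neighbourhood $V_1\subset V_0$ of $x^1$. By Baire's theorem there is $x^0\in V_1$ such that every coefficient vanishing at $x^0$ vanishes on all of $V_1$. In particular $h(x^0,\cdot)\ne0$.

If $P\in I(h(x^0,\cdot))$, then $P(D_y)h$ vanishes on an open part of the irreducible hypersurface $\{G=0\}$. So $P(D_y)g=G^{-m}P(D_y)h$ has a pole of order less than $m$ along $G$, and no new polar factor. By minimality $P(D_y)g=0$. Thus $I(h(x^0,\cdot))\subset\mathfrak p$, which gives $r\le s+r(h(x^0,\cdot))$. The induction hypothesis and Lemma \ref{lift} finish the proof.

(b) The inequality $r(1/Q)\le\dim L(Q)$ follows by a change of variables. For the converse we show by induction on $d$ that $(1/Q,Q)$ has $(T_{\dim L(Q)})$. We may assume that $Q$ is not a monomial. Choose an irreducible factor $G$ for which $s=\dim L(G)$ is largest, change variables as above, and write $Q=G^mQ'$ with $G\nmid Q'$.

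Let $G'$ be an irreducible factor of $Q'$, viewed as a Laurent polynomial in $y$. None of its nonzero coefficients is divisible by $G$. Indeed, this would give $L(G)\subset L(G')$, hence equality. Then $G'$ would have only one nonzero coefficient, and $G\mid G'$. So for generic $x^0\in V_0$, the space $L(G'(x^0,\cdot))$ is the projection of $L(G')$ along $L(G)$. Summing over the factors gives $\dim L(Q'(x^0,\cdot))=\dim L(Q)-s$, and Lemma \ref{lift} applies with $h=1/Q'$.
\end{proof}

\begin{theorem}\label{nopole}
If the rational function $f\ne0$ has no pole on $\T^d$, then $N(x)\asymp\log^{r(f)}x$ as $x\to\infty$.
\end{theorem}

\begin{proof}
Put $r=r(f)$. Since $f$ is holomorphic near $\T^d$, we have $|\psi_k|\le Ce^{-2c|k|}$. By Noether normalization, an algebraic set of dimension $r$ has an integer linear map to $\C^r$ with fibres of bounded size. It therefore contains $O(T^r)$ integer points of norm at most $T$. This proves the upper bound.

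For the lower bound let $Q$ be the reduced denominator. Take the data of $(T_r)$ for a given $n$, and call the resulting matrix $M$. For a unit vector $a\in\C^J$ put $P=\sum a_jP_j$. Then $|P(k)|\le C^ne^{c|k|/2}$. The function $Q^{\deg P+1}P(D)f$ is a Laurent polynomial with exponents of size $O(n)$. Its supremum on $K$ is therefore at most $C^n$ times its supremum on $\T^d$. Consequently
\begin{equation}\label{Ma}
|Ma|\le C^n\sup_K|P(D)f|\le C^n\sum_k|P(k)\psi_k|\le C_1^n,
\end{equation}
where $C_1>1$ does not depend on $n$ or $a$.

Suppose that $x\geq1$ and $N(x)\le J/2$. The vectors $a$ for which $P$ vanishes on $\{k:|\psi_k|>1/x\}$ form a subspace of dimension at least $J/2$. All other $k$ satisfy $|\psi_k|\le Cx^{-1/2}e^{-c|k|}$. After enlarging $C_1$, \eqref{Ma} thus improves to $|Ma|\le C_1^nx^{-1/2}$ for unit vectors in this subspace. Hadamard's inequality in an adapted orthonormal basis gives
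\[
1=|\det M|\le C_1^{nJ}x^{-J/4},
\]
that is, $x\le C_1^{4n}$. For large $x$, take the largest $n$ with $C_1^{4n}<x$. Then $N(x)>J/2\ge c\log^rx$.
\end{proof}

\section{Transfer functions with poles on the torus}

We first show that a pole on the torus produces polynomially many large coefficients.

\begin{lemma}\label{p0}
If a rational function $f\in L^2(\T^d)$ has a pole on $\T^d$, then $\sum_k|\psi_k|^{p_0}=\infty$ for some $p_0>0$.
\end{lemma}

\begin{proof}
Write $f=A/Q$ in lowest terms and suppose that $\sum|\psi_k|^s<\infty$ for all $s\in(0,1]$. Then $f$ extends continuously to $\T^d$. For almost every $z'\in\T^{d-1}$, the function $f(\cdot,z')$ is rational without poles on the unit circle. Its coefficients $a_n=\sum_{k'}\psi_{(n,k')}z'^{k'}$ satisfy $\sum|a_n|^s\le\sum|\psi_k|^s$.

By partial fractions there are $m,n_0\geq1$, independent of $z'$, such that $(a_n)_{n\ge n_0}$ is an exponential polynomial with at most $m$ characteristic roots $\lambda_i$, counted with multiplicity, all of modulus less than one. For every $h\geq1$ it satisfies the recurrence with characteristic polynomial $\prod_i(X^h-\lambda_i^h)$. Hence
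\[
|a_n|\le2^m\max_{1\le j\le m}|a_{n-jh}|,\qquad1\le h\le(n-n_0)/m.
\]
Taking $s$th powers and summing over $h$ gives $|a_n|\le C_sn^{-1/s}$ for $n\geq1$, uniformly in $z'$. Integration over $z'$ gives the same bound for $\psi_{(n,k')}$. The argument applies to every variable and to its inverse, so $\psi_k$ decays faster than any power of $|k|$.

Thus $f$ is smooth on $\T^d$. At every point of $\T^d$, $Q$ then divides $A$ in the ring of formal power series. Since completion is faithfully flat, it also divides $A$ in the local ring of the point. As $A$ and $Q$ are coprime, $Q$ does not vanish there, a contradiction.
\end{proof}

In what follows, \emph{subanalytic} means globally subanalytic. This class contains the semialgebraic functions and the restrictions of analytic functions to compact cubes, and it is closed under arithmetic operations and composition. A function is \emph{constructible} if it is a polynomial in subanalytic functions and logarithms of positive subanalytic functions. Complex functions are treated through their real and imaginary parts. We use three known facts.

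\begin{enumerate}
\item[(S1)] If $H(k,\xi)$ is constructible and integrable in $\xi$ for every $k$, then $\int H(k,\xi)\,d\xi$ is constructible \cite[Theorem 1.3]{CM1}.
\item[(S2)] Constructible functions are definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{DMM}. Hence, if $H(k,t)$ is real and constructible, the $t$-axis splits into a number of points and intervals, bounded independently of $k$, on which $H(k,\cdot)$ is monotone. Also, the discrete fibres of a subanalytic map have bounded cardinality \cite[Chapter 3]{vdD}.
\item[(S3)] Let $h_1,\dots,h_n$ be subanalytic on $\R^d$. There are finitely many analytic subanalytic maps $\sigma:(0,1)^d\to\R^d$, whose images cover $\R^d$ up to a null set, with the following property. The Jacobian $\det\sigma'$, and each $h_j\circ\sigma$ that is not almost everywhere zero, is almost everywhere of the form $y^\alpha U(y)$. Here $\alpha\in\Z^d$, and $U$ is holomorphic without zeros on $\{|y_i|<2\}$.
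\end{enumerate}

Fact (S3) is a form of Hironaka's rectilinearization. To obtain it, apply the uniformization theorem \cite[Theorem 0.1]{BM1} to the closure of the graph of $(h_1,\dots,h_n)$ in $\mathbb P^1(\R)^{d+n}$. Discard the components on which the projection to the first $d$ factors has rank less than $d$. On the others, this projection, its Jacobian and the $h_j$ are locally quotients of analytic functions, almost everywhere. Make all of them monomial by a resolution of singularities with monomial Jacobian \cite[Theorem 1.10]{BM2}. Then cover by finitely many small cubes, split these into orthants, and rescale.

Write $\lambda_W(x)=\vol\{k\in\R^d:|W(k)|>1/x\}$. The next lemma complements the description of the Lebesgue classes of constructible functions in \cite{CM2}. Its first step follows the Noetherian argument for Bautin ideals \cite{FY}.

\begin{lemma}\label{distr}
Let $W\geq0$ be bounded, integrable and constructible on $\R^d$. As $x\to\infty$, either $\lambda_W(x)=O(x^\varepsilon)$ for every $\varepsilon>0$, or $\lambda_W(x)\asymp x^a\log^qx$ with rational $a>0$ and $q\ge0$.
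\end{lemma}

\begin{proof}
Apply (S3) to the subanalytic functions from which $W$ is built, and substitute $y_i=e^{-u_i}$. Each $\sigma$ has bounded multiplicity by (S2). So $\lambda_W(x)$ is comparable to a finite sum of integrals
\begin{equation}\label{chart}
\int_{\R_+^d}1\{W_\sigma(u)>1/x\}\,e^{\gamma\cdot u}\,du,\qquad W_\sigma(u)=\sum_{\alpha\in\alpha_0+\N_0^d}e^{-\alpha\cdot u}P_\alpha(u),
\end{equation}
with $\gamma,\alpha_0\in\Z^d$. The $P_\alpha$ are polynomials of degree at most some $\ell$, and $\|P_\alpha\|\le C(2/3)^{|\alpha-\alpha_0|}$. Here $\|\cdot\|$ is the sum of the moduli of the coefficients. We omit charts in which all $P_\alpha$ vanish. Put $P^*(u)=\|P(u+\cdot)\|$. For $P\ne0$ this is bounded below by a positive constant.

\emph{Step 1: reduction to one term.} The monomials $y^{\alpha-\alpha_0}$ times the vectors $P_\alpha$ generate a submodule of a free $\R[y]$-module of finite rank. By Hilbert's basis theorem there is a finite set $A$ of indices with $P_\alpha\neq0$ such that every $P_\alpha$ is a linear combination of the $P_{\alpha'}$ with $\alpha'\in A$ and $\alpha'\le\alpha$ coordinatewise. As $A$ has finitely many subsets, the coefficients can be taken to be $O(\|P_\alpha\|)$. Therefore
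\[
e^{-\alpha\cdot u}P_\alpha^*(u)\le C\|P_\alpha\|M(u),\qquad M(u):=\max_{\alpha\in A}e^{-\alpha\cdot u}P_\alpha^*(u),\qquad u\in\R_+^d.
\]
So the functions $v\mapsto W_\sigma(u+v)/M(u)$ belong to the family of all series $\sum_\alpha e^{-\alpha\cdot v}Q_\alpha(v)$ with
\[
\deg Q_\alpha\le\ell,\qquad\|Q_\alpha\|\le C(2/3)^{|\alpha-\alpha_0|},\qquad\max_{\alpha\in A}\|Q_\alpha\|=1.
\]
This family is compact in $C([0,1]^d)$, and its members are holomorphic for $\Re v_j>0$.

No member vanishes identically. Otherwise, replacing $v$ by $v+2\pi in$ with $n\in\Z^d$ shows that the polynomial $\zeta\mapsto\sum_\alpha e^{-\alpha\cdot v}Q_\alpha(\zeta)$ is zero for each $v$. Uniqueness of Laurent expansions then makes all $Q_\alpha$ zero. So each member has a null zero set. By compactness there are $c,C$ such that, for every $u$,
\[
W_\sigma(u)\le CM(u),\qquad\vol\{v\in[0,1]^d:W_\sigma(u+v)\ge cM(u)\}\ge\tfrac12 .
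\]
By Fubini's theorem we may replace $W_\sigma$ by $M$ in \eqref{chart}, at the cost of constant factors in the integral and in $x$. Moreover, $M$ is bounded and $\int Me^{\gamma\cdot u}du<\infty$. It now suffices to estimate, for $\alpha\in A$, $P=P_\alpha$ and $T\to\infty$,
\[
V(T)=\int_{\R_+^d}1\{\alpha\cdot u<T+\log P^*(u)\}\,e^{\gamma\cdot u}\,du.
\]

\emph{Step 2: evaluation.} Boundedness gives $\alpha_j\ge0$, and integrability gives $\gamma_j<\alpha_j$, for all $j$. If all $\gamma_j\le0$, then $\gamma_j<\varepsilon\alpha_j$ for every $\varepsilon>0$, and
\[
V(T)\le e^{\varepsilon T}\int P^*(u)^\varepsilon e^{(\gamma-\varepsilon\alpha)\cdot u}du=O(e^{\varepsilon T}).
\]
Otherwise put $a=\max\{\gamma_j/\alpha_j:\alpha_j>0\}>0$ and $J=\{j:\gamma_j=a\alpha_j\}$. Then $\alpha_j>0$ on $J$, and $\gamma_j<a\alpha_j$ off $J$. Split $u=(u',u'')$ according to $J$ and its complement, and split $\alpha$ and $\gamma$ likewise. Let $t=\alpha'\cdot u'\asymp|u'|$, and let $\nu$ be the degree of $P$ in $u'$. We claim that
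\begin{equation}\label{V}
V(T)\asymp e^{aT}T^{|J|-1+a\nu}.
\end{equation}

We have $P^*(u)\le C(1+t)^\nu(1+|u''|)^\ell$. On the domain of integration this gives first $t\le CT(1+|u''|)$, and then
\[
t\le T+\nu\log T-\alpha''\cdot u''+C\log(2+|u''|).
\]
The integral of $e^{at}$ over these $u'$ is at most $Ce^{aT}T^{|J|-1+a\nu}(2+|u''|)^Ce^{-a\alpha''\cdot u''}$. Integrating against $e^{\gamma''\cdot u''}du''$ gives the upper bound.

For the lower bound, let $P_1(u')$ be a coefficient of $P$, as a polynomial in $u''$, that has degree $\nu$. If all coordinates of $u''$ lie in $[0,1]$, then $P^*(u)\ge cP^*(u',0)\ge c|P_1(u')|$. On a suitable open subcone of $\R_+^J$ we have $|P_1(u')|\ge ct^\nu$ for large $t$. The points of this cone with $0\le T+\nu\log T-C-t\le1$ therefore lie in the domain, and they give the lower bound in \eqref{V}. Adding the finitely many contributions proves the lemma.
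\end{proof}

\begin{theorem}\label{withpole}
If a rational function $f\in L^2(\T^d)$ has a pole on $\T^d$, then $N(x)\asymp x^p\log^qx$ as $x\to\infty$, with rational $0<p<2$ and $q\ge0$.
\end{theorem}

\begin{proof}
Take $p_0$ from Lemma \ref{p0}. Fix $\eta$ with $\eta p_0>d$ and an integer $m>\eta+d+1$. Let $\beta_m$ be the $m$-fold convolution of the indicator of $[-\frac12,\frac12]$. Put
\[
F(\xi)=(2\pi)^{-d}f(e^{-i\xi})\prod_j\beta_m\Big(\frac{\xi_j}{2\pi}\Big),\qquad g(k)=\int F(\xi)e^{ik\cdot\xi}d\xi,\quad k\in\R^d,
\]
with $F=0$ at the poles. The function $F$ is subanalytic, square integrable and compactly supported. So $g$ is bounded and square integrable. Termwise integration gives
\begin{equation}\label{sinc}
g(k)=\sum_{n\in\Z^d}\psi_n\prod_j\Big(\frac{\sin\pi(k_j-n_j)}{\pi(k_j-n_j)}\Big)^m.
\end{equation}
In particular, $g(n)=\psi_n$ on $\Z^d$.

\emph{Step 1: counting and volume.} For all $x>0$,
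\begin{equation}\label{transfer}
\lambda_g(x)\le\sum_{n\in\Z^d}N\big(Cx(1+|n|)^{-\eta}\big),\qquad N(x)\le\sum_{n\in\Z^d}\lambda_g\big(Cx(1+|n|)^{-\eta}\big).
\end{equation}
Indeed, for $k\in\Z^d$ and $y\in[0,1]^d$, \eqref{sinc} gives $|g(k+y)|\le C\sup_n(1+|n|)^{-\eta}|\psi_{k+n}|$. This implies the first inequality.

For the second, choose $h>0$ and a smooth $\chi$ with compact support in $(-\pi/h,\pi/h)^d$ that equals one on the support of $F$. On this cube, $\chi(\xi)e^{-iy\cdot\xi}=\sum_nc_n(y)e^{ihn\cdot\xi}$, where the $c_n(y)$ decay faster than any power of $|n|$, uniformly in $y\in[0,1]^d$. Hence $\psi_k=\sum_nc_n(y)g(k+y+hn)$, and
\[
|\psi_k|\le C\sup_n(1+|n|)^{-\eta}|g(k+y+hn)|.
\]
Count the $k$ with $|\psi_k|>1/x$ and integrate over $y$.

\emph{Step 2: a constructible majorant.} Let $\kappa$ be the $m$th derivative of $\beta_{2m}$. It is continuous, piecewise polynomial and compactly supported. With $\hat\kappa(s)=\int\kappa(t)e^{ist}dt$ and $\langle s\rangle=\max(|s|,1/|s|)$, we have
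\[
|\hat\kappa(s)|=|s|^m\Big|\frac{\sin(s/2)}{s/2}\Big|^{2m}\le C\langle s\rangle^{-m}.
\]
The function $H(k,t)=\int F(\xi)\kappa(t-k\cdot\xi)\,d\xi$ has Fourier transform $\hat\kappa(s)g(sk)$ in $t$. Define $b\ge0$ by
\begin{equation}\label{b}
b(k)^2=2\pi\int|H(k,t)|^2dt=\int|\hat\kappa(s)|^2|g(sk)|^2ds.
\end{equation}
By (S1), $H$ and $b^2$ are constructible. The last expression shows that $b^2$ is bounded and integrable.

The function $H_1(k,t)=\int_0^1H(k,t+\tau)\,d\tau$ is constructible as well. It is continuous and compactly supported in $t$, and $|H_1(k,t)|\le b(k)$. By (S2), its total variation in $t$ is at most $Cb(k)$. Integration by parts gives
\[
\Big|\hat\kappa(s)g(sk)\int_0^1e^{-is\tau}d\tau\Big|=\Big|\int H_1(k,t)e^{ist}dt\Big|\le\frac{Cb(k)}{|s|}.
\]
Therefore
\begin{equation}\label{major}
|g(sk)|\le Cb(k),\qquad1\le|s|\le2,\quad k\in\R^d.
\end{equation}

\emph{Step 3: the upper bound.} Apply Lemma \ref{distr} to $b^2$. Either $\lambda_b(x)=O(x^\varepsilon)$ for all $\varepsilon>0$, in which case we put $p=0$, or $\lambda_b(x)\asymp x^p\log^qx$ with rational $p>0$ and $q\geq0$. Note that $\lambda_b$ vanishes near zero.

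Suppose that $p<p_0$, and choose $p'\in(p,p_0)$ with $\eta p'>d$. Then $\lambda_b(x)\le Cx^{p'}$ for all $x>0$. By \eqref{major} and \eqref{transfer}, $N(x)\le Cx^{p'}$, which contradicts the choice of $p_0$. Hence $p\ge p_0$ and $\eta p>d$. The function $w(x)=x^p\log^q(e+x)$ satisfies $w(\delta x)\le\delta^pw(x)$ for $\delta\le1$. So the same inequalities give
\begin{equation}\label{upper}
\lambda_b(x)\le Cw(x),\qquad N(x)\le Cw(x),\qquad x>0.
\end{equation}

\emph{Step 4: the lower bound.} For $j\in\Z$ and $K\geq1$, \eqref{upper} gives
\[
\vol\{k:b(2^jk)>K2^{\eta|j|}/x\}\le CK^{-p}\,2^{(d-\eta p)|j|}\,w(x).
\]
Fix $K$ so large that the sum over $j$ is at most $\lambda_b(x)/2$ for all large $x$. Remove these sets from $\{b>1/x\}$. There remains a set $\Omega_x$ of volume at least $cw(x)$ on which, by \eqref{major},
\[
b(k)>1/x\qquad\text{and}\qquad|g(sk)|\le C\langle s\rangle^\eta/x\quad\text{for all }s\ne0.
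\]
For $k\in\Omega_x$, \eqref{b} gives $\int|\hat\kappa(s)|^2|xg(sk)|^2ds>1$. The integrand is bounded by the fixed bounded integrable function $C\langle s\rangle^{2\eta-2m}$. Hence there are $c,L>0$, independent of $x$ and $k$, such that
\[
\{s:\langle s\rangle\le L,\ |g(sk)|>c/x\}
\]
has measure at least $c$. Integration over $k\in\Omega_x$ yields
\[
c\vol\Omega_x\le\lambda_g(x/c)\int_{\langle s\rangle\le L}|s|^{-d}ds.
\]
Thus $\lambda_g(x)\ge c_1w(x)$ for large $x$, with some $c_1>0$.

In the first sum of \eqref{transfer}, the terms outside a sufficiently large fixed ball contribute at most $c_1w(x)/2$, by \eqref{upper}. Each of the remaining terms is at most $N(Cx)$. So $N(x)\ge cw(x)$ for large $x$.

Finally, $\sum|\psi_k|^2=2\int_0^\infty x^{-3}N(x)\,dx$ is finite and $q\ge0$. Hence $p<2$.
\end{proof}

Theorems \ref{nopole} and \ref{withpole} prove \eqref{count}. They also show that $p=0$ if and only if $f$ has no pole on $\T^d$, and that $q=r(f)$ in that case.

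\section{Linear strictly stationary solutions}

From now on $f=\Theta/\Phi$. Whenever $f\in L^2(\T^d)$, we write $(p,q)$ for its index and define $w$ by \eqref{moment}.

\begin{lemma}\label{series}
Let $f\in L^2(\T^d)$, let $a>p$ and let $U$ be a complex random variable. Then $\sum_k\E\min(1,|\psi_kU|)^a<\infty$ if and only if $\E\,w(|U|)<\infty$.
\end{lemma}

\begin{proof}
For $x>0$ we have $\sum_k\min(1,x|\psi_k|)^a=\int_0^1at^{a-1}N(x/t)\,dt$. This is at least $N(x)$. It is at most $Cw(x)$, because $N(x/t)\le Cw(x)t^{-p}\log^q(e/t)$. Now use \eqref{count} and take expectations.
\end{proof}

\begin{theorem}\label{linear}
Equation \eqref{arma} has a linear strictly stationary solution if and only if $f\in L^2(\T^d)$, $p<1$ and \eqref{moment} holds.
\end{theorem}

\begin{proof}
By \cite[Theorem 2.2]{Dr}, such a solution exists if and only if $f\in L^2(\T^d)$ and $\sum_k|\psi_kZ_{-k}|<\infty$ almost surely. By the three series theorem, the latter means $\sum_k\E\min(1,|\psi_kZ_0|)<\infty$. Since $Z_0$ is not almost surely zero, this forces $\sum|\psi_k|<\infty$. By \eqref{count} and $q\ge0$, that is equivalent to $p<1$. Lemma \ref{series} with $a=1$ completes the proof.
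\end{proof}

\section{Causal solutions}

For $p\ge1$ the moving average has to be centred, and the centring may leave a constant in the equation. We compute this constant first.

\begin{lemma}\label{centre}
Suppose that $f\in L^2(\T^d)$ and that \eqref{moment} holds. Put $c_k=\E[\psi_kZ_0\,1\{|\psi_kZ_0|\le1\}]$. Then
\begin{equation}\label{X}
X_t=\sum_k(\psi_kZ_{t-k}-c_k)
\end{equation}
converges almost surely in every enumeration, and the sum almost surely does not depend on the enumeration. The field $X$ is strictly stationary, and $\Phi(B)X_t=\Theta(B)Z_t+\delta$ for a constant $\delta$. If $\Phi(\one)=\Theta(\one)=0$, then $\delta=0$. If $\Phi(\one)=0\ne\Theta(\one)$, then $p\ge1$ and $\delta=-\Theta(\one)\E Z_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{series} with $a=2$. Almost surely only finitely many $k$ satisfy $|\psi_kZ_{t-k}|>1$. The centred truncated terms are independent with summable variances. This proves the statements on convergence and stationarity.

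Let $X^{(x)}_t$ be the partial sum over $F_x=\{k:|\psi_k|>1/x\}$, so that $X^{(x)}_t\to X_t$ in probability as $x\to\infty$. Define $b_k=b_k(x)$ by
\[
\sum_kb_kz^k=\Phi(z)\sum_{k\in F_x}\psi_kz^k-\Theta(z)=-\Phi(z)\sum_{k\notin F_x}\psi_kz^k.
\]
For $x\geq1$, at most $Cw(x)$ of the $b_k$ are nonzero, and $|b_k|\le C/x$. For each fixed $k$, $b_k=0$ when $x$ is large. We have
\[
\Phi(B)X^{(x)}_t-\Theta(B)Z_t=\sum_kb_kZ_{t-k}-\Phi(\one)\sum_{k\in F_x}c_k.
\]
By the zero-one law the limit is a constant $\delta$. By stationarity it does not depend on $t$.

Now let $\Phi(\one)=0$, so that $\sum b_k=-\Theta(\one)$. The probability that $|Z_{t-k}|>x$ for some $k$ with $b_k\ne0$ is at most $Cw(x)\PP(|Z_0|>x)$, which tends to zero. The sum $\sum b_kZ_{t-k}1\{|Z_{t-k}|\le x\}$ has variance at most
\[
Cw(x)x^{-2}\,\E\big[|Z_0|^2\,1\{|Z_0|\le x\}\big].
\]
This tends to zero by dominated convergence, since $p<2$ gives $w(x)x^{-2}\to0$ and $w(x)x^{-2}y^2\le Cw(y)$ for $0\le y\le x$. Therefore
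\[
\delta=-\lim_{x\to\infty}\Theta(\one)\,\E\big[Z_0\,1\{|Z_0|\le x\}\big].
\]
If $\Theta(\one)=0$, this is zero. Otherwise $0<|\Theta(\one)|\le Cw(x)/x$ forces $p\ge1$. Then $\E|Z_0|<\infty$ and $\delta=-\Theta(\one)\E Z_0$.
\end{proof}

Let now $R,S\subset\N_0^d\setminus\{0\}$. Since $\Phi(0)=1$, the function $f$ has a Taylor series $\sum_{k\in\N_0^d}\psi_kz^k$ at the origin. The condition $f\in H^2$ means that its coefficients are square summable. In that case the identity $\Phi\sum\psi_kz^k=\Theta$ shows that they are also the Fourier coefficients of $f$ on $\T^d$, so the index is defined.

\begin{theorem}\label{causal}
Let $R,S\subset\N_0^d\setminus\{0\}$. Equation \eqref{arma} has a causal solution if and only if
\begin{enumerate}
\item[(i)] $\Theta/\Phi\in H^2$;
\item[(ii)] $\E\big[|Z_0|^p\log^q(e+|Z_0|)\big]<\infty$, where $(p,q)$ is the index of $\Theta/\Phi$; and
\item[(iii)] $\E Z_0=0$ in case $\Phi(\one)=0\neq\Theta(\one)$.
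\end{enumerate}
Every causal solution is the field \eqref{X} plus a constant. The constant is unique if $\Phi(\one)\ne0$ and arbitrary otherwise.
\end{theorem}

\begin{proof}
Assume (i) and (ii). For $a\in\C$, the field $X+a$ is strictly stationary and has the required measurability. By Lemma \ref{centre}, it solves \eqref{arma} if and only if $\delta+\Phi(\one)a=0$. Such an $a$ exists if and only if (iii) holds. It remains to show that any causal solution $Y$ forces (i) and (ii) and is of the form $X+a$.

Let $F=\{0,\dots,n\}^d$, and let $\alpha(z)$ be the part of the Taylor series of $1/\Phi$ with exponents in $F$. Then
\[
\alpha\Phi=1-\rho_1,\qquad\alpha\Theta=\sum_{k\in F}\psi_kz^k+\rho_2,
\]
where the polynomials $\rho_1,\rho_2$ have exponents in $\N_0^d\setminus F$. Applying $\alpha(B)$ to \eqref{arma} gives
\begin{equation}\label{split}
Y_t-\sum_{k\in F}\psi_kZ_{t-k}=\rho_1(B)Y_t+\rho_2(B)Z_t.
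\end{equation}
By causality, the right side is measurable with respect to $\sigma(Z_{t-k}:k\in\N_0^d\setminus F)$. It is therefore independent of the sum on the left.

Let $\tilde Z$ be the difference of two independent copies of $Z_0$. For all $u\in\C$ in a small disc around zero, which does not depend on $n$, we get
\[
\tfrac12\le\big|\E e^{i\Re(uY_0)}\big|^2\le\prod_{k\in F}\E\cos\Re(u\psi_k\tilde Z).
\]
Hence $\sum_k\E[1-\cos\Re(u\psi_k\tilde Z)]\le\log2$. Averaging over the disc gives
\[
\sum_k\E\min(1,|\psi_k\tilde Z|)^2<\infty.
\]
Since $\tilde Z$ is not almost surely zero, (i) follows. Lemma \ref{series} then gives $\E\,w(|\tilde Z|)<\infty$. By Fubini's theorem, $\E\,w(|Z_0-\zeta|)<\infty$ for some $\zeta\in\C$, which is equivalent to (ii).

Thus $X$ is defined. By \eqref{split}, $Y_t-X_t$ is measurable with respect to $\sigma(Z_{t-k}:k\in\N_0^d\setminus F)$ for every $n$, up to null sets. So it is a constant $a_t$. The variables $X_t+a_t$ all have the same law, and so do the $X_t$. Hence $a_t$ does not depend on $t$.
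\end{proof}

Because $p<2$, finite variance is never necessary for a causal solution. If there is a pole on the torus, then $p>0$ and no logarithmic moment is sufficient.

\section{Autoregressive models and examples}

The following corollary extends \cite[Theorem 4.4]{Dr} to all orders and to complex coefficients. For $r=0$ its moment conditions are void.

\begin{corollary}
Let $R,S\subset\N_0^d\setminus\{0\}$.
\begin{enumerate}
\item[(a)] If $\Phi$ has no zero on $\overline\D^d$, a causal solution exists if and only if $\E\log_+^r|Z_0|<\infty$, where $r=r(\Theta/\Phi)$. For $\Theta=1$, $r$ is the dimension of the span of $\{n:\phi_n\ne0\}$.
\item[(b)] If $d=2$ and $\Theta=1$, a causal solution exists if and only if $\Phi$ has no zero on $\overline\D^2$ and $\E\log_+^r|Z_0|<\infty$, with this $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) combines Theorems \ref{causal} and \ref{nopole} with Lemma \ref{rank}(b). Part (b) follows from (a) once $1/\Phi\in H^2$ is known to exclude zeros on $\overline\D^2$, as in \cite[Corollary 3.11]{Dr}. A zero $e^{i\xi^0}$ on $\T^2$ would give $|\Phi(e^{i\xi})|\le C|\xi-\xi^0|$, contradicting square integrability. So the coefficients of $1/\Phi$ decay exponentially. Its Taylor series then converges on $\overline\D^2$ and is an inverse of $\Phi$ there.
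\end{proof}

The examples below rest on one count. Suppose that the exponents are arranged in finite layers $n=0,1,\dots$, each identified with a subset of $\Z^{d-1}$. Suppose that there are $\sigma,\tau>0$ and points $v_n$ such that, on the $n$th layer, $n\geq1$, and for every $M$,
\[
|\psi_k|\le C_M\,n^{-\tau}\big(1+n^{-\sigma/(d-1)}|k-v_n|\big)^{-M}.
\]
Suppose also that $|\psi_k|\ge cn^{-\tau}$ at $cn^\sigma$ points of this layer when $n$ is large. Then only layers with $n\le Cx^{1/\tau}$ contribute to $N(x)$, and the $n$th contributes at most $C_Mn^\sigma(xn^{-\tau})^{(d-1)/M}$. Summing with $M$ large gives
\begin{equation}\label{layers}
N(x)\asymp x^{(1+\sigma)/\tau}.
\end{equation}
In particular, the coefficients are square summable if and only if $1+\sigma<2\tau$.

\begin{example}
Let $d\geq2$, $\Phi=1-(z_1+\dots+z_d)/d$ and $\Theta=1$. On the layer $k_1+\dots+k_d=n$ the $\psi_k$ are multinomial probabilities, and Stirling's formula gives $\sigma=\tau=(d-1)/2$. A causal solution therefore exists if and only if
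\[
d\ge4,\qquad\E|Z_0|^{(d+1)/(d-1)}<\infty,\qquad\E Z_0=0.
\]
There is never a linear solution. The case $d=5$ is \cite[Example 3.12]{Dr}. For $d=3$ we find $1/\Phi\notin H^2$, contrary to the statement quoted after that example.
\end{example}

\begin{example}
Let $\Phi=1-(z_1+z_2)/2$ and $\Theta=(1-z_1)(1-z_2)$, as in \cite[Example 3.13]{Dr}. For $n=k_1+k_2\ge2$,
\[
\psi_k=2^{-n}\binom n{k_1}\frac{n-(k_1-k_2)^2}{n(n-1)}.
\]
So $\sigma=1/2$ and $\tau=3/2$, and the index is $(1,0)$. A causal solution exists if and only if $\E|Z_0|<\infty$, whatever the mean. Again there is no linear solution.
\end{example}

\begin{example}
For integers $L\ge1$ and $\nu\ge0$, let $u$ be the polynomial with $u(e^{i\xi})=e^{iL\xi}(1-\sin^{2L}(\xi/2))$. Put
\[
\Phi=1-z_3u(z_1)u(z_2),\qquad\Theta=(1-z_1)^\nu.
\]
The layer $k_3=n$ consists of the coefficients of $(1-z_1)^\nu u(z_1)^nu(z_2)^n$. In their Fourier integral, remove the factor $e^{inL(\xi_1+\xi_2)}$ and substitute $\xi=n^{-1/(2L)}\zeta$. This produces a factor $n^{-(2+\nu)/(2L)}$. The remaining periodic integrand, restricted to one period, converges in $L^1$ to a nonzero multiple of $\zeta_1^\nu\exp(-(\zeta_1/2)^{2L}-(\zeta_2/2)^{2L})$, and each of its derivatives stays bounded in $L^1$.

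Integration by parts gives the upper bound required for \eqref{layers}, and the convergence gives the lower bound. Here $\sigma=1/L$, $\tau=(2+\nu)/(2L)$ and $v_n=(nL,nL)$. For $\nu\ge L$ we obtain $f\in H^2$ with
\[
p=\frac{2L+2}{\nu+2},\qquad q=0.
\]
The choice $L=2a-1$, $\nu=4b-2$ gives $p=a/b$. So every rational $p\in(0,2)$ occurs for $d=3$.

If two transfer functions in disjoint sets of variables have indices $(p,q_1)$ and $(p,q_2)$ with $p>0$, then grouping their coefficients by size shows that the product has index $(p,q_1+q_2+1)$. Also, $\prod_{j\le q}(1-z_j/2)^{-1}$ has index $(0,q)$. Hence every pair with rational $p\in[0,2)$ and $q\in\N_0$ is the exact moment condition of some causal model.
\end{example}

When there are poles on the torus, our proof expresses the index through a resolution of singularities and gives no closed formula for it. By \eqref{V} it yields $q=j+p\nu/2$ with integers $0\le j<d$ and $\nu\ge0$. We do not know whether $q$ is always an integer.

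\begin{thebibliography}{99}
\bibitem{BGZZ} Basu, S., Guo, S., Zhang, R. and Zorin-Kranich, P. (2021). A stationary set method for estimating oscillatory integrals. arXiv:2103.08844.
\bibitem{BNZ} Bell, J. P., Nguyen, K. D. and Zannier, U. (2022). D-finiteness, rationality, and height II: lower bounds over a set of positive density. arXiv:2205.02145.
\bibitem{BM1} Bierstone, E. and Milman, P. D. (1988). Semianalytic and subanalytic sets. Publ. Math. IH\'ES \textbf{67} 5--42.
\bibitem{BM2} Bierstone, E. and Milman, P. D. (1997). Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant. Invent. Math. \textbf{128} 207--302.
\bibitem{BR} Bou-Rabee, A. (2026). Stationary harmonic functions on lattices are constant. arXiv:2611.39828.
\bibitem{BL} Brockwell, P. J. and Lindner, A. (2010). Strictly stationary solutions of autoregressive moving average equations. Biometrika \textbf{97} 765--772.
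\bibitem{CM1} Cluckers, R. and Miller, D. J. (2011). Stability under integration of sums of products of real globally subanalytic functions and their logarithms. Duke Math. J. \textbf{156} 311--348.
\bibitem{CM2} Cluckers, R. and Miller, D. J. (2013). Lebesgue classes and preparation of real constructible functions. J. Funct. Anal. \textbf{264} 1599--1642.
\bibitem{Dr} Drapatz, M. (2013). Strictly stationary solutions of spatial ARMA equations. arXiv:1310.4676.
\bibitem{vdD} van den Dries, L. (1998). Tame Topology and O-minimal Structures. Cambridge University Press.
\bibitem{DMM} van den Dries, L., Macintyre, A. and Marker, D. (1994). The elementary theory of restricted analytic fields with exponentiation. Ann. of Math. \textbf{140} 183--205.
\bibitem{FY} Fran\c{c}oise, J.-P. and Yomdin, Y. (1997). Bernstein inequalities and applications to analytic geometry and differential equations. J. Funct. Anal. \textbf{146} 185--205.
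\bibitem{PW} Pemantle, R. and Wilson, M. C. (2013). Analytic Combinatorics in Several Variables. Cambridge University Press.
\bibitem{Tr} Triebel, H. (1983). Theory of Function Spaces. Birkh\"auser.
\end{thebibliography}
\end{document}
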